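\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Kobayashi metrics of singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a reduced complex space. Write $\DD(R)\subset\CC$ for the disc of
radius $R$ and $\rho$ for the Poincar\'e distance on $\DD:=\DD(1)$, normalized by
$\rho(0,r)=\tanh^{-1}r$. A {\it disc} in $X$ is a holomorphic map $\DD\to X$.
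The {\it Kobayashi pseudodistance} $d_X$ is the largest pseudodistance for
which all discs are distance decreasing. Its infinitesimal version is the
{\it Kobayashi--Royden metric}
$$
F_X(v):=\inf\bigl\{1/R:\ \mbox{there is a holomorphic }
\phi:\DD(R)\to X\mbox{ with }\phi'(0)=v\bigr\}.
$$
Let $\delta_X(p,q)$ be the infimum of $\int F_X(\gamma')$ over all piecewise
$C^1$ paths $\gamma$ from $p$ to $q$. The definitions give $\delta_X\leq d_X$.

Royden proved in 1971 that $\delta_X=d_X$ if $X$ is a manifold \cite{royden}.
His argument moves the center of a disc to all nearby points, which cannot
always be done at a singularity. Venturini \cite{venturini} found an integral
formula for $d_X$ on any complex space, but its integrand involves the jets of
all orders of the path; see also \cite[Sec.3.5]{kobayashi}. To our knowledge, it has
remained open whether Royden's theorem itself holds for singular spaces.

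We show that it does not. The reason is that a disc can be tangent to the
singular set and still be of no use for traveling along it. This is easiest to see on a
non-normal surface.

\begin{exmp}\label{developable}
Embed a smooth projective curve $C$ of genus $g\geq 2$ by a complete linear
system of degree $\geq 2g+3$. Then its tangent lines are disjoint. Let $T$ be their
union and $r:T\to C$ the map that sends each line to its point of tangency.
Since $F_T$ vanishes along the lines, it vanishes on the tangent vectors of $C$.
Hence $\delta_T\equiv 0$.

The map $r$ is continuous and has an analytic graph, so $r\circ\phi$ is
holomorphic for every disc $\phi$. Thus $d_T(p,q)\geq d_C\bigl(r(p),r(q)\bigr)$,
and $d_T\not\equiv 0$.
\end{exmp}

Here $r$ is not holomorphic. On a normal space such a map would be holomorphic,
and it would bound $F$ from below as well. Nonetheless, in Section
\ref{sec.cubic} we prove the following.

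\begin{thm}\label{normal.thm}
There is a normal, projective 3-fold $X$ and a smooth curve $C\subset X$ of genus 2
with the following properties.
\begin{enumerate}
\item $\delta_X(p,q)=0$ for all $p,q\in C$.
\item $d_X(p,q)>0$ if $p,q\in C$ have different images under the hyperelliptic map.
\end{enumerate}
\end{thm}

One could hope to save Royden's theorem by allowing only mild singularities, or
by using jets of some fixed order $k$. For the latter, replace
$F_X\bigl(\gamma'(s)\bigr)$ by the infimum of $1/R$ over those $\phi:\DD(R)\to X$
that satisfy $\phi(t)=\gamma(s+t)+o(t^k)$ for real $t\to 0$. Taking upper
integrals along piecewise $C^k$ paths gives pseudodistances
$$
\delta_X=\delta^1_X\leq \delta^2_X\leq\cdots\leq d_X.
$$
In Section \ref{sec.weighted} we show that neither change is enough.

\begin{thm}\label{canonical.thm} Fix $M>0$ and $k\geq 1$.
\begin{enumerate}
\item There is a projective 3-fold $X$ with canonical singularities and points
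$p,q\in X$ such that $\delta_X(p,q)\leq 1/M$ and $d_X(p,q)\geq 1/4$.
\item There is a normal, projective, hyperbolic 3-fold $X$ and points
$p,q\in X$ such that $\delta^k_X(p,q)\leq 1/M$ and $d_X(p,q)\geq 1/4$.
\end{enumerate}
\end{thm}

There is, however, a large class of singularities for which the theorem
survives. A singularity has {\it $cA$-type} if, in suitable local coordinates, it is
given by one equation $xy=f(z_1,\dots,z_n)$. These are treated in Section
\ref{sec.cA}.

\begin{thm}\label{cA.thm}
Let $X$ be a reduced complex space whose singular points, outside a discrete set,
have $cA$-type. Then $\delta_X=d_X$.
\end{thm}

This includes all normal surfaces, so the examples of Theorems \ref{normal.thm}
and \ref{canonical.thm} have the smallest possible dimension.

Away from finitely many points, a canonical 3-fold is smooth or locally the product of
$\CC$ with a Du~Val singularity \cite{reid}. Thus Theorem \ref{cA.thm} and
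Proposition \ref{local.prop} settle the local problem for these.

\begin{cor}
Let $X$ be an algebraic 3-fold with canonical singularities. Then
$\delta_U=d_U$ for every Euclidean open subset $U\subset X$ iff $X$ has no curve of
singularities of type $D$ or $E$.
\end{cor}

In Section \ref{sec.klt} we observe that on a log terminal variety the right
answer is obtained by using only paths in the smooth locus. We deduce this from
the first part of the next theorem. For algebraic varieties, that part also answers a question of
Kamenova and Lehn \cite[Sec.3]{kamenova-lehn}, who asked whether $d_X\equiv 0$
implies $d_Y\equiv 0$. We do not treat the non-algebraic case of their question.

\begin{thm}\label{klt.thm}
Let $X$ be an algebraic variety with log terminal singularities and
$\pi:Y\to X$ a resolution.
\begin{enumerate}
\item $d_Y(p,q)=d_X\bigl(\pi(p),\pi(q)\bigr)$ for all $p,q\in Y$.
\item If $p,q\in X$ are smooth points then $d_X(p,q)$ is the infimum of
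$\int F_X(\gamma')$ over the paths from $p$ to $q$ that avoid $\sing X$.
\end{enumerate}
\end{thm}

\begin{ques}[Identical vanishing]
In Example \ref{developable} the pseudodistance $\delta$ vanishes everywhere, while in
Theorem \ref{normal.thm} we only get vanishing along a subvariety. Is there a
compact, normal space $X$ such that $\delta_X\equiv 0$ but $d_X\not\equiv 0$?
\end{ques}

\section{Tangent lines of the twisted cubic}\label{sec.cubic}

Our lower bounds for $d_X$ all come from the following observation.

\begin{say}[Test functions]\label{test.say}
Let $\Theta:X\to\CC$ be a function such that $\Theta\circ\phi$ is
$A$-Lipschitz with respect to $\rho$ for every disc $\phi$. By the maximality
of $d_X$,
$$
|\Theta(p)-\Theta(q)|\leq A\cdot d_X(p,q).
$$
If $Z\subset\PP^n$ is a hyperbolic projective variety then the derivatives at
$0$ of all discs in $Z$ are uniformly bounded \cite{brody}. Hence the restriction to $Z$ of any
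$C^\infty$ function on $\PP^n$ has the above property for some $A$.
\end{say}

We construct $X$ as a finite cover of $\PP^3$ to which the tangent lines of a
twisted cubic lift as rational curves. The test function is pulled back from a
hyperbolic variety by a rational map that contracts these curves.

\begin{say}[Covariants of binary cubics]\label{covariants}
View $\PP^3$ as the space of cubic forms $f(u,v)$. The cubes $\ell^3$ of linear
forms make up a twisted cubic $\Gamma$. Consider the classical $SL_2$-covariants
$$
H:=\tfrac1{36}\bigl(f_{uu}f_{vv}-f_{uv}^2\bigr)\qtq{and}
J:=\tfrac13\bigl(f_uH_v-f_vH_u\bigr).
$$
The pair $y:=(H^3,J^2)$ consists of two binary sextics. Their 14 coefficients
are forms of degree 6 on $\PP^3$, so they define a rational map
$[y]:\PP^3\dashrightarrow\PP^{13}$.

By equivariance, it is enough to compute in the chart with coordinates $(z,a,b)$
where
$$
f=\ell^3+3a\ell v^2+bv^3\qtq{and}\ell=u+zv.
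$$
Here $\Gamma=(a=b=0)$ and
$$
H=a\ell^2+b\ell v-a^2v^2,\qquad
J=b\ell^3-6a^2\ell^2v-3ab\ell v^2-(2a^3+b^2)v^3.
$$
Thus $y$ vanishes exactly along $\Gamma$. Setting $r:=|a|^{1/2}+|b|^{1/3}$, we get
$$
y=\bigl(a^3\ell^6,\ b^2\ell^6\bigr)+O(r^7),
$$
and the main term has size comparable to $r^6$. This proves the following.

\medskip
\ref{covariants}.1. As $f\notin\Gamma$ tends to $\ell^3\in\Gamma$, every limit point of
$[y(f)]$ lies on the line
$E_\ell:=\bigl\{(\lambda\ell^6:\mu\ell^6)\bigr\}\subset\PP^{13}$.
\medskip

The lines $E_\ell$ are the fibers of one of the rulings of a smooth surface
$E\subset\PP^{13}$, namely $\PP^1\times\PP^1$ embedded by $\OO(1,6)$.

The tangent line of $\Gamma$ at $\ell^3$ consists of the forms
$t_0\ell^3+3t_1\ell^2v$. For these $H=-t_1^2\ell^2$ and $J=2t_1^3\ell^3$, hence
$$
y=t_1^6\cdot\bigl(-\ell^6,\ 4\ell^6\bigr).
\eqno{(\ref{covariants}.2)}
$$
\end{say}

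\begin{say}[Construction of $X$]\label{construction}
Let $\pi:Q\to\PP^3$ be the double cover branched along a smooth quadric that meets
$\Gamma$ transversally. Then $C:=\pi^{-1}(\Gamma)$ is a double cover of $\Gamma$
with 6 branch points, so it has genus 2.

Let $L$ be the total space of the line bundle $\pi^*\OO(6)$ and $w$ the
tautological section of its pull-back to $L$. We identify $Q$ with the zero
section. The common zero set of $w$ and $y$ is $C$, so we have a morphism
$$
h:=(w:y):L\setminus C\to\PP^{14}.
$$
Every projective space contains hyperbolic hypersurfaces \cite{masuda-noguchi},
and hyperbolicity is a Euclidean open condition on the equation \cite{brody}. We can
therefore choose a hyperbolic hypersurface $Z=(\Phi=0)\subset\PP^{14}$ which is
general enough that $(1:0:\cdots:0)\notin Z$ and, by Bertini's theorem,
$h^{-1}(Z)$ is smooth. Set
$$
X:=\bigl(\Phi(w,y)=0\bigr)\subset L.
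$$
Up to a constant, $\Phi$ is monic in $w$. Hence $X\to Q$ is finite, $X$ is projective,
and the preimage of $C\subset Q$ in $X$ is $C$ itself. Since $X$ is a hypersurface
in a smooth 4-fold and $\sing X\subset C$, it is normal. Each of its connected
components surjects onto $Q$, hence contains $C$. Thus $X$ is irreducible.
\end{say}

\begin{say}[Proof of Theorem \ref{normal.thm}]
Pick $c\in C$ where $\pi$ is unramified and write $\pi(c)=\ell^3$. The preimage
in $Q$ of the tangent line at $\ell^3$ is a plane conic. Its irreducible
component $T_c$ through $c$ is a smooth rational curve, tangent to $C$ at $c$.

Choose $w_0\in\CC$ such that $\Phi\bigl(w_0,-\ell^6,4\ell^6\bigr)=0$. By
(\ref{covariants}.2), the section $w=w_0t_1^6$ lifts $T_c$ to a rational curve in $X$.
This section vanishes to order at least 6 at $c$, so the lifted curve is still
tangent to $C$. Therefore $F_X$ vanishes on the tangent space of $C$ at $c$. This
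holds for all but 6 points of $C$, which proves (1).

For (2), take $p,q\in C$ with $\pi(p)\neq\pi(q)$ and a $C^\infty$ function $\theta_0$
on $\Gamma$ that separates $\pi(p)$ from $\pi(q)$. Since $E$ is a closed
submanifold, there is a $C^\infty$ function $\theta$ on $\PP^{13}$ that equals
$\theta_0(\ell^3)$ on $E_\ell$ for every $\ell$. Define
$$
\Theta:=\theta\circ[y]\ \mbox{ on }X\setminus C\qtq{and}
\Theta:=\theta_0\circ\pi\ \mbox{ on }C.
$$
By (\ref{covariants}.1), $\Theta$ is continuous on $X$.

Let $\phi$ be a disc in $X$. If it lies in $C$ then $\Theta\circ\phi$ is Lipschitz, with a
constant independent of $\phi$, because $C$ is hyperbolic. Otherwise
$\phi^{-1}(C)$ is discrete, and the meromorphic map $h\circ\phi$ extends to a disc
$\psi$ in $Z$. The projection $\operatorname{pr}:Z\to\PP^{13}$ from $(1:0:\cdots:0)$ is
a morphism, and
$$
\Theta\circ\phi=(\theta\circ\operatorname{pr})\circ\psi
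$$
holds on all of $\DD$ by continuity. Since $Z$ is hyperbolic, we again get a uniform
Lipschitz constant. As $\Theta(p)\neq\Theta(q)$, (\ref{test.say}) shows that
$d_X(p,q)>0$. \qed
\end{say}

\section{Curves of weighted homogeneous singularities}\label{sec.weighted}

We first find counterexamples among the open subsets of $\CC\times S$, where
$S$ is a surface singularity. Then we put these inside projective varieties.

\begin{defn}\label{radial.defn}
Let $\CC^*$ act on $\CC^e$ by
$\lambda\cdot y=(\lambda^{a_1}y_1,\dots,\lambda^{a_e}y_e)$, with {\it weights}
$a_i>0$. Let $S\subset\CC^e$ be an invariant, normal, affine surface whose general
point has trivial stabilizer. Then $S\setminus\{0\}$ is smooth. Set
$\|y\|:=\max_i|y_i|^{1/a_i}$, so that $\|\lambda\cdot y\|=|\lambda|\,\|y\|$.

A {\it weighted line} is a polynomial map $A=(A_1,\dots,A_e):\CC\to S$ such that
$\deg A_i\leq a_i$ for every $i$. We call $S$ {\it radial} if every weighted line is
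contained in the closure of a single orbit.

If $b\in S$ has trivial stabilizer then $\lambda\mapsto\lambda\cdot b$ is a
homeomorphism from $\CC$ to the closure of its orbit, and it is an immersion on
$\CC^*$. Hence every holomorphic map from $\DD$ or $\CC$ to this closure can be written as
$t\mapsto g(t)\cdot b$ with $g$ holomorphic.
\end{defn}

\begin{exmp}[Du~Val singularities]\label{duval.exmp}
Let $S=\CC^2/G$ be of type $D$ or $E$. The scalars in $G\subset SL_2$ are $\pm1$ and
the basic invariants have even degrees $\geq4$. Let $\lambda$ act as multiplication
by $\lambda^{1/2}$ on $\CC^2$. Then a general stabilizer is trivial and all weights are $\geq2$.
We claim that $S$ is radial.

A nonzero weighted line lifts to a multivalued algebraic map
$\xi=(\xi_1,\xi_2)$ from $\CC$ to $\CC^2$ with monodromy in $G$. Thus
$$
\omega:=\xi_1\xi_2'-\xi_2\xi_1'
$$
is a rational function of $t$. Near any $t_0\in\CC$ the map $\xi$ is a bounded
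Puiseux series, so $\omega=O\bigl(|t-t_0|^{\epsilon-1}\bigr)$ for some $\epsilon>0$.
Hence $\omega$ is a polynomial. At infinity $\xi=t^{1/2}\xi^0+(\mbox{lower powers of }t)$ for
some $\xi^0\in\CC^2$. The leading terms cancel in $\omega$, so $\omega$ tends to $0$. Thus
$\omega\equiv0$ and $(\xi_1:\xi_2)$ is constant.
\end{exmp}

\begin{exmp}[Cones]\label{cone.exmp}
Fix $k\geq1$ and a smooth projective curve $B$ of genus $>k$. For a general line bundle
$L$ of degree 1 we have $H^0(B,L^j)=0$ for $1\leq j\leq k$. Hence all weights of
$$
S:=\spec\textstyle\bigoplus_{j\geq0}H^0(B,L^j)
$$
are $>k$. The orbits are the fibers of $S\setminus\{0\}\to B$. Every rational map
$\CC\dashrightarrow B$ is constant, so $S$ is radial.
\end{exmp}

\begin{prop}\label{local.prop}
Let $S$ be radial, with all weights $>k$. Fix $M>0$ and a point $b\in S$ with trivial
stabilizer. In $\CC\times S$ consider the points $p=(0,0)$, $q=(1,0)$ and the
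compact set
$$
K:=\bigl\{(\zeta+t,\ t\cdot b):\ |\zeta|\leq1,\ |t|\leq M\bigr\}.
$$
\begin{enumerate}
\item $\delta^k_\Omega(p,q)\leq1/M$ for every open neighborhood $\Omega$ of $K$.
\item $d_\Omega(p,q)\geq1/2$ if $\Omega$ is small enough.
\end{enumerate}
\end{prop}

By rescaling the two factors, we can move such an $\Omega$ into any neighborhood
of the origin of $\CC\times S$.

\medskip
Proof. For $s\in[0,1]$ the map $t\mapsto(s+t,\ t\cdot b)$ sends $\DD(M)$ to $K$.
It agrees to order $k$ with the path $t\mapsto(s+t,0)$, since all weights are $>k$.
This gives (1).

Let $S^\circ\subset S$ be the open set of points with trivial stabilizer. It is a
principal $\CC^*$-bundle over a smooth curve. Using a cut-off function on this
curve, we get a continuous function $c:S\to\CC$ such that
$$
c(\lambda\cdot y)=\lambda c(y)\qtq{and}c(b)=1,
$$
whose restriction to $S\setminus\{0\}$ is $C^\infty$ and has support in $S^\circ$. Our
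test function is
$$
\Theta(z,y):=z-c(y).
$$
Note that $\Theta=\zeta$ on $K$ and $\Theta(q)-\Theta(p)=1$.

Let $\Omega_n$ be the $1/n$-neighborhood of $K$. We claim that, for $n\gg1$, every disc
$\phi=(z,\alpha)$ in $\Omega_n$ with $\alpha(0)\neq0$ satisfies
$$
\bigl|d(\Theta\circ\phi)(0)\bigr|\leq2,
\eqno{(\ref{local.prop}.3)}
$$
where we use the operator norm of the real differential. Otherwise there are
counterexamples $\phi_n=(z_n,\alpha_n)$ in $\Omega_n$ for every $n$. By Montel's theorem, a
subsequence converges to a disc in $K$. The limit can be written as
$(\zeta+g,\ g\cdot b)$, where $\zeta,g$ are holomorphic functions and $|\zeta|\leq1$. By
Lemma \ref{derivative.lem} below,
$$
d(\Theta\circ\phi_n)(0)=dz_n(0)-d(c\circ\alpha_n)(0)\longrightarrow d\zeta(0).
$$
Since $|\zeta'(0)|\leq1$, this is a contradiction.

Fix such an $n$, also so large that $|z|<2$ on $\Omega_n\cap(\CC\times\{0\})$. Let
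$\phi=(z,\alpha)$ be any disc in $\Omega_n$. If $\alpha\equiv0$ then $\Theta\circ\phi=z$ is
2-Lipschitz by the Schwarz lemma. Otherwise we apply (\ref{local.prop}.3) after composing
with automorphisms of $\DD$. This gives
$$
\bigl|d(\Theta\circ\phi)(t)\bigr|\leq 2/(1-|t|^2)
$$
outside the discrete set $\alpha^{-1}(0)$. As $\Theta\circ\phi$ is continuous, it is again 2-Lipschitz.
Now (2) follows from (\ref{test.say}). \qed

\medskip
The function $c$ is not even Lipschitz at the origin, so the convergence of
differentials used above needs an argument. We rescale the discs, as in the
lemmas of Zalcman \cite{zalcman} and Brody \cite{brody}.

\begin{lem}\label{derivative.lem}
With $S,b,c$ as above, let $\alpha_n$ be discs in $S$ such that $\alpha_n(0)\neq0$.
Assume that they converge locally uniformly to $t\mapsto g(t)\cdot b$. Then
$d(c\circ\alpha_n)(0)\to dg(0)$.
\end{lem}

Proof. If $g(0)\neq0$, this holds since $c$ is $C^\infty$ near $g(0)\cdot b$. So
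assume that $g(0)=0$. We may pass to subsequences whenever we like.

Write the $i$th coordinate of $\alpha_n$ as $\sum_j\alpha_{nij}t^j$. Then
$$
\alpha_{nij}\to0\ \mbox{ for }j<a_i\qtq{and}
\alpha_{nij}\to b_i\,g'(0)^{a_i}\ \mbox{ for }j=a_i.
\eqno{(\ref{derivative.lem}.1)}
$$
For positive numbers $r_n,\lambda_n$, to be chosen later, set
$A_n(t):=\lambda_n^{-1}\cdot\alpha_n(r_nt)$. Then
$$
d(c\circ\alpha_n)(0)=(\lambda_n/r_n)\,d(c\circ A_n)(0).
\eqno{(\ref{derivative.lem}.2)}
$$
Suppose that $r_n\to0$ and $r_n/\lambda_n$ is bounded. On compact subsets of $\CC$, the
terms of degree $>a_i$ in the $i$th coordinate of $A_n$ add up to
$O\bigl(r_n^{a_i+1}\lambda_n^{-a_i}\bigr)$, which tends to $0$. So, if the terms of
degree $<a_i$ have bounded coefficients, a subsequence of the $A_n$ converges to a
weighted line $A$.

Assume first that $g'(0)\neq0$. Choose
$$
r_n=\lambda_n:=\max\bigl\{|\alpha_{nij}|^{1/(a_i-j)}:\ 1\leq i\leq e,\ 0\leq j<a_i\bigr\}.
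$$
These numbers are positive and tend to $0$. Among the coefficients of $A_n$ with $j<a_i$,
the largest absolute value is 1. We thus get a limit $A$ with the same property.
By (\ref{derivative.lem}.1), $t^{-1}\cdot A(t)\to g'(0)\cdot b$ as $t\to\infty$.
Since $S$ is radial, $A(t)=h(t)\cdot b$ for an entire function $h$ such that
$h(t)/t\to g'(0)$. Hence $h(t)=g'(0)t+h(0)$, and $h(0)\neq0$ because $A$ has a nonzero
coefficient with $j<a_i$. Therefore $c$ is $C^\infty$ near $A(0)$ and
$$
d(c\circ\alpha_n)(0)=d(c\circ A_n)(0)\longrightarrow dh(0)=dg(0).
$$

Next assume that $g'(0)=0$ but $|d(c\circ\alpha_n)(0)|\geq\epsilon>0$ for all $n$.
Set $\lambda_n:=\|\alpha_n(0)\|$ and let $r_n\leq1/2$ be the largest radius such that
$\|\alpha_n\|\leq2\lambda_n$ on $\DD(r_n)$. Then $\|A_n(0)\|=1$ and $\|A_n\|\leq2$ on $\DD$.
So the Taylor coefficients of $A_n$ are bounded, and so is $d(c\circ A_n)(0)$. By
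(\ref{derivative.lem}.2), $r_n/\lambda_n$ is bounded. Since $\lambda_n\to0$, we get
$r_n\to0$. In particular, $\sup_\DD\|A_n\|=2$ for $n\gg1$.

Thus we obtain a non-constant weighted line $A$ with $\|A(0)\|=1$. The points $A_n(0)$ lie
in the support of $c$, hence $A(0)\in S^\circ$. Since $S$ is radial,
$A(t)=h(t)\cdot A(0)$ for an entire function $h$. By (\ref{derivative.lem}.1),
$\deg A_i<a_i$ for every $i$, so $h(t)=o(|t|)$. Thus $h$ is constant, a
contradiction. \qed

\begin{say}[Proof of Theorem \ref{canonical.thm}]
Take $S$ from Example \ref{duval.exmp} for (1) and from Example \ref{cone.exmp} for (2).
Set $V:=\CC\times S$ and let $K\subset\Omega\subset V$ be as in (\ref{local.prop}.2).

First we check that $K$ is polynomially convex. It lies in the closed subvariety
$\CC\times(\CC\cdot b)$, whose coordinate ring $R\subset\CC[\zeta,t]$ is generated by
$z=\zeta+t$ and those $t^{a_i}$ for which $b_i\neq0$. These $a_i$ have greatest common divisor 1, so
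$R\supset t^N\CC[\zeta,t]$ for some $N$. A point $(\zeta_0,t_0)\notin K$ with $t_0\neq0$ is
separated from $K$ by $t^n$ or by $t^N\zeta^n$ for $n\gg1$. If $t_0=0$ and $|\zeta_0|>1$, use
$$
\textstyle\sum_{j<N}\binom nj\zeta^{n-j}t^j.
$$
This is in $R$ since it is congruent to $z^n$ modulo $t^N$. It is $O(n^N)$ on $K$, while
its value at $(\zeta_0,0)$ is $\zeta_0^n$.

Polynomial polyhedra therefore form a neighborhood basis of $K$. So we can choose a closed
embedding $V\subset\CC^m$ and $r<1$ such that
$$
K\subset\DD(r)^m\qtq{and}W:=V\cap\DD^m\subset\Omega.
$$
Let $u:B\to\PP^1$ and $D\subset B$ be given by Lemma \ref{fermat.lem}. Let $X'\subset B^m$ be
the closure of the preimage of $V$ under $B^m\to(\PP^1)^m$. Then $X'\cap D^m\cong W$.

For (2), let $X$ be the component of the normalization of $X'$ that contains $K$. It is
finite over $B^m$, hence projective and hyperbolic. For (1), replace this by its canonical
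modification. This is a projective, birational morphism from a variety with canonical
singularities that is an isomorphism over the canonical locus \cite[Thm.1.31]{kollar}.
In both cases, the preimage $W'\subset X$ of $D^m$ is identified with a neighborhood of $K$
in $W$. The upper bounds now follow from (\ref{local.prop}.1).

The projections $X\to B$ decrease distances, so $W'$ contains the $d_X$-ball of radius 3
around $p$. Consider a chain of discs $\phi_i$ from $p$ to $q$ of length $<1$, where $\phi_i$ is
used between $0$ and $t_i\geq0$. Then $\phi_i$ maps $\DD(\tanh2)$ to $W'\subset\Omega$. Since
$$
\tanh^{-1}(t/\tanh2)\leq2\tanh^{-1}t\qtq{for}0\leq t\leq\tanh1,
$$
restricting the $\phi_i$ gives a chain in $\Omega$ that is at most twice as long.
By (\ref{local.prop}.2), $d_X(p,q)\geq1/4$. \qed
\end{say}

\begin{lem}\label{fermat.lem}
For every $r<1$ there is a smooth projective curve $B$ of genus $\geq2$, a morphism
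$u:B\to\PP^1$ and an open set $D\subset B$ such that
\begin{enumerate}
\item $u$ maps $D$ isomorphically onto $\DD$ and
\item $D$ contains the $d_B$-ball of radius 3 around each of its points where $|u|\leq r$.
\end{enumerate}
\end{lem}

Proof. Let $B_N$ be the Fermat curve $u^N+w^N=1$, where $5\mid N$. The map $u$ is unramified
over $\DD$ and has ramification index $N$ over every $N$th root of unity. Let $D$ be any
connected component of $u^{-1}(\DD)$.

Take discs $\phi_N$ in $B_N$ such that $u_N:=u\circ\phi_N$ satisfies $|u_N(0)|\leq r$. The orders of
the zeros and poles of $1-u_N^5$ are divisible by 5, so $u_N$ lifts to a disc in $B_5$.
Hence the $u_N$ form a normal family. Let $u_\infty$ be a limit as $N\to\infty$.

If $u_\infty$ took a value on the unit circle, it would be non-constant. By Hurwitz's theorem,
$u_N$ would then take some $N$th root of unity as a value with multiplicity bounded
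independently of $N$. This is impossible. Thus $|u_\infty|<1$, and so
$|u_N|<1$ on $\DD(\tanh3)$ for $N\gg1$. Applying this to universal covering maps gives (2).
\qed

\section{Discs on $cA$-type singularities}\label{sec.cA}

A disc that is tangent to the singular set is at distance $O(t^2)$ from it at time $t$.
In the previous examples, closing this gap has a Kobayashi cost comparable to $t$.
On $cA$-type singularities it is cheaper, because the exponent in the next estimate
is larger than $1/2$.

\begin{prop}\label{holder.prop}
Let $f$ be a holomorphic function on the unit ball of $\CC^n$ with bounded second
derivatives and set
$$
X:=\bigl\{xy=f(z):\ |x|<2,\ |y|<2,\ |z|<1\bigr\}.
$$
There is a constant $C$ such that $d_X(p,q)\leq C|p-q|^{2/3}$ whenever
$p\in\sing X$, $|p|<1/2$, $q\in X$ and $|p-q|<1/C$.
\end{prop}

We construct discs by first choosing $z(t)$ and then dividing the zeros of
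$f\bigl(z(t)\bigr)$ between $x$ and $y$. Johnson and Koll\'ar used this method to deform
arcs on these singularities \cite[Sec.1]{johnson-kollar}. Here we also need to bound
the two factors; this is done in Lemma \ref{factor.lem}.

\medskip
Proof. Write $p=(0,0,z_0)$, $q=(x_1,y_1,z_1)$ and $\epsilon:=|p-q|>0$. Both $f$ and $df$ vanish at
$z_0$, so $|f(z)|\leq A|z-z_0|^2$, where $A\geq1$ depends only on $f$. Set
$\eta:=(16A\epsilon^2)^{1/3}$. If $\epsilon$ is small then $\epsilon\leq\eta<1/6$ and
$4\epsilon/\eta<1/2$. By the choice of $\eta$,
$$
|f(z)|\leq\eta\qtq{for}|z-z_0|\leq4\epsilon/\eta.
\eqno{(\ref{holder.prop}.1)}
$$

First we move $q$ to a point $q_2=(x_2,y_2,z_2)$ such that
$$
x_2y_2=f(z_2)=0,\qquad|x_2|,|y_2|\leq3\eta\qtq{and}|z_2-z_0|\leq2\epsilon.
\eqno{(\ref{holder.prop}.2)}
$$
If $f(z_1)=0$, take $q_2=q$. Otherwise let $\lambda$ be a zero of smallest absolute value of
$t\mapsto f\bigl(z_1+t(z_0-z_1)\bigr)$. Note that $0<|\lambda|\leq1$. Set
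$$
z(t):=z_1+\lambda t(z_0-z_1)/\eta\qtq{and}g(t):=f\bigl(z(t)\bigr).
$$
By (\ref{holder.prop}.1), $|g|\leq\eta$ on the closed unit disc. Furthermore, $g$ has no zeros in
$\DD(\eta)$ and $g(\eta)=0$. Lemma \ref{factor.lem} gives a disc
$\phi(t)=\bigl(x(t),y(t),z(t)\bigr)$ in $X$ such that $\phi(0)=q$ and $|x(t)|,|y(t)|\leq1$.
By the Schwarz lemma, $q_2:=\phi(\eta)$ satisfies (\ref{holder.prop}.2).

We continue along the chain
$$
q_2,\quad(0,0,z_2),\quad(\eta,0,z_2),\quad(\eta,0,z_0),\quad p.
$$
For the first, second and fourth steps use discs of the form $(t,0,z_i)$ or $(0,t,z_i)$.
For the third step use
$$
t\mapsto\bigl(\eta,\ f(\tilde z(t))/\eta,\ \tilde z(t)\bigr)\qtq{where}
\tilde z(t):=z_2+t(z_0-z_2)/\eta.
$$
This is a disc in $X$ by (\ref{holder.prop}.1). Altogether,
$d_X(p,q)\leq5\tanh^{-1}(3\eta)\leq30\eta$. \qed

\begin{lem}\label{factor.lem}
Let $g$ be holomorphic near the closed unit disc and $0<\eta<1$. Assume that $|g|\leq\eta$ on
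$\DD$ and that $g$ has no zeros in $\DD(\eta)$. Let $g(0)=x_1y_1$, where $|x_1|,|y_1|\leq1$.

Then $g=xy$ for some holomorphic functions $x,y$ on $\DD$ such that
$|x|,|y|\leq1$, $x(0)=x_1$ and $y(0)=y_1$.
\end{lem}

Proof. Write $g=B_1\cdots B_m\cdot e^h$, where the $B_j$ are the Blaschke factors of the
zeros of $g$ in $\DD$. Then $|B_j(0)|\geq\eta$, and $|e^h|\leq\eta$ by the maximum
principle. Set $P_j:=|B_1(0)\cdots B_j(0)|$, with $P_0:=1$.

For fixed $j<m$ and $s\in[0,1]$, the numbers $P_j|e^{sh(0)}|$ cover the interval
$[\eta P_j,P_j]\supset[P_{j+1},P_j]$. For $j=m$ they cover $\bigl[|g(0)|,P_m\bigr]$. Since
$|g(0)|\leq|x_1|\leq1$, there are $j,s$ and a constant $\kappa$ of absolute value 1 such that
$$
x:=\kappa B_1\cdots B_j\cdot e^{sh}
$$
satisfies $x(0)=x_1$. Set $y:=\kappa^{-1}B_{j+1}\cdots B_m\cdot e^{(1-s)h}$. \qed

\begin{say}[Proof of Theorem \ref{cA.thm}]
Let $\gamma:[0,1]\to X$ be a piecewise $C^1$ path. Set
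$$
G(s):=d_X\bigl(\gamma(0),\gamma(s)\bigr)\qtq{and}h(s):=F_X\bigl(\gamma'(s)\bigr).
$$
We need to show that $G(1)\leq\int h$. The function $d_X$ is continuous
\cite[Sec.3.1]{kobayashi}, hence so is $G$. Shrinking discs slightly and using the
Arzel\`a--Ascoli theorem, we see that the sets $(F_X<a)$ are countable unions of compact
sets. So $h$ is measurable. By Lemma \ref{dini.lem}, it is enough to prove that
$$
\liminf_{\epsilon\to0^+}\frac{G(s+\epsilon)-G(s)}{\epsilon}\leq h(s)<\infty
\eqno{(*)}
$$
for all but countably many $s$.

Set $X_0:=X$ and $X_{j+1}:=\sing X_j$. Partition $X$ into countably many manifolds: the points
of the exceptional discrete set, and the connected components of what remains of the
$X_j\setminus X_{j+1}$. In any set of real numbers, only countably many points are
isolated from the right. So we may assume that $\gamma$ is differentiable at $s$ and that there is a
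sequence $\epsilon_n\to0^+$ such that the $\gamma(s+\epsilon_n)$ lie in the same piece $\Sigma$ as
$p:=\gamma(s)$.

Then $v:=\gamma'(s)$ is tangent to $\Sigma$. If $\Sigma$ is a point, $(*)$ is clear. Otherwise choose
a holomorphic germ $\sigma:(\CC,0)\to(\Sigma,p)$ with $\sigma'(0)=v$. This shows that $h(s)<\infty$.
Since $\Sigma$ is a manifold, $d_X$ is bounded on it, near $p$, by a multiple of the Euclidean
distance. Thus
$$
d_X\bigl(\gamma(s+\epsilon_n),\sigma(\epsilon_n)\bigr)=o(\epsilon_n).
$$
Let $\phi:\DD(R)\to X$ be any holomorphic map with $\phi(0)=p$ and $\phi'(0)=v$. In a local embedding,
$|\phi(t)-\sigma(t)|=O(|t|^2)$. We claim that
$$
d_X\bigl(\sigma(t),\phi(t)\bigr)=O\bigl(|t|^{4/3}\bigr).
$$
This is clear if $p$ is a smooth point. Otherwise $\sigma(t)\in\sing X$ and, after rescaling the
coordinates, $p$ is the origin of a neighborhood as in Proposition \ref{holder.prop}. That proposition gives the claim.

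By the triangle inequality,
$$
G(s+\epsilon_n)-G(s)\leq d_X\bigl(\phi(0),\phi(\epsilon_n)\bigr)+o(\epsilon_n)
\leq\epsilon_n/R+o(\epsilon_n).
$$
Taking the infimum over $\phi$ gives $(*)$. \qed
\end{say}

The last ingredient is a standard variant of Zygmund's criterion for monotonicity.

\begin{lem}\label{dini.lem}
Let $G$ be continuous and $h\geq0$ measurable on $[0,1]$. If $(*)$ holds outside a
countable set $N$, then $G(1)-G(0)\leq\int h$.
\end{lem}

Proof. We may assume that $\int h<\infty$. Given $\eta>0$, the Vitali--Carath\'eodory theorem gives
a lower semicontinuous $\tilde h\geq h+\eta$ such that $\int\tilde h\leq\int h+2\eta$. Set
$\tilde G(s):=G(s)-\int_0^s\tilde h$. By $(*)$, for every $s\in[0,1)\setminus N$ there is an $s'>s$ such that
$\tilde G(s')<\tilde G(s)$.

If $\tilde G(1)>\tilde G(0)$, pick a value $a\notin\tilde G(N)$ strictly between them and let $s$ be the largest
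solution of $\tilde G(s)=a$. Then $\tilde G>a$ on $(s,1]$, a contradiction. Thus
$G(1)-G(0)\leq\int h+2\eta$. \qed

\section{Resolutions of log terminal varieties}\label{sec.klt}

A disc that meets the smooth locus lifts to a resolution. For discs inside the singular
set we combine two known results.

\begin{say}\label{quoted.say}
Let $X$ be a log terminal variety and $\pi:Y\to X$ a resolution. Hacon and McKernan
\cite[Sec.1]{hacon-mckernan} proved the following.

\medskip
\ref{quoted.say}.1. The fibers of $\pi$ are rationally chain connected, and $\pi$ has a rational
section over every irreducible algebraic curve in $X$.
\medskip

We also use a special case of the approximation theorem of Demailly, Lempert and Shiffman
\cite[Thm.1.1]{dls}. They applied it to compute the Kobayashi pseudodistance of a
quasi-projective manifold from its algebraic curves.

\medskip
\ref{quoted.say}.2. Let $\phi$ be a disc in a quasi-projective manifold $Z$, $r<1$ and $a,b\in\DD(r)$.
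There is a holomorphic map $\DD(r)\to Z$ that agrees with $\phi$ at $a$ and $b$, and
whose graph is contained in an algebraic curve.
\end{say}

\begin{say}[Proof of Theorem \ref{klt.thm}]
By (\ref{quoted.say}.1), $d_Y$ vanishes on the fibers of $\pi$. So it is the pull-back of a
pseudodistance $d'$ on $X$, and $d'\geq d_X$ since $\pi$ is holomorphic. For the converse we need to show that
$$
d'\bigl(\phi(a),\phi(b)\bigr)\leq\rho(a,b)
$$
for every disc $\phi$ in $X$. We may assume that $\phi(a)\neq\phi(b)$.

Let $Z$ be a quasi-projective resolution of the Zariski closure of $\phi(\DD)$. Then $\phi$ lifts to $Z$.
Applying (\ref{quoted.say}.2) and projecting back to $X$, we get a map $\psi:\DD(r)\to X$ that agrees with
$\phi$ at $a,b$ and whose image lies in an irreducible algebraic curve. By (\ref{quoted.say}.1) and the
properness of $\pi$, the map $\psi$ lifts to $Y$. Hence
$d'\bigl(\phi(a),\phi(b)\bigr)\leq\rho(a/r,b/r)$. Letting $r\to1$ proves (1).

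For (2), choose $\pi$ to be an isomorphism over $X^0:=X\setminus\sing X$. Discs that meet $X^0$ lift to $Y$, so
$F_X=F_Y$ over $X^0$. By (1) and Royden's theorem, $d_X(p,q)=\delta_Y(p,q)$. The exceptional set has real
codimension $\geq2$, so any path in $Y$ from $p$ to $q$ can be moved into $X^0$ by a small $C^1$ perturbation.
Since $F_Y$ is upper semicontinuous \cite{royden}, this increases its length by an arbitrarily small
amount. \qed
\end{say}

\begin{rem}
The question in \cite{kamenova-lehn} is also posed for rational singularities. For these the answer is
negative. Let $V$ be a fake projective plane and $X$ the projective cone over a sufficiently ample
embedding of $V$. Since $H^i(V,\OO_V)=0$ for $i>0$, the vertex is a rational singularity. The lines
through the vertex show that $d_X\equiv0$. However, the blow-up $Y$ of the vertex maps onto the ball
quotient $V$, so $d_Y\not\equiv0$.
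\end{rem}

\end{document}
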